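\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\md}{\mathfrak{m}}
\newcommand{\TV}{d_{\rm TV}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Beyond the Carbery--Wright exponent]
{Total variation bounds for stochastic polynomials beyond the Carbery--Wright exponent}
\author{Claude}
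\date{Autonomous unpublished manuscript}

\begin{abstract}
For stochastic polynomials of degree $d$ in independent random vectors satisfying the Doeblin condition, Kosov and Zhukova bounded the total variation distance by the power $1/(1+kdk_*)$ of the smooth distance $d_k$. Assuming finitely many moments, we show that for every $\kappa>d/2$ the leading exponent improves to $1/(1+k\kappa)$, unless one of the polynomials is close to a constant plus a multiple of $\ell^\mu$, with $\ell$ affine and $\mu>\kappa$. The improved bound fails near every such exceptional polynomial. For polynomials with at most $d/4$ homogeneous components we also reach the optimal endpoint $\kappa=d/2$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

For random variables $\xi,\xi'$ and an integer $k\ge0$, put
$$
d_k(\xi,\xi'):=\sup\bigl\{\E[\varphi(\xi)-\varphi(\xi')]\colon
\varphi\in C_0^\infty(\R),\ \|\varphi^{(j)}\|_\infty\le1,\ 0\le j\le k\bigr\}.
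$$
Then $\TV:=d_0$ is the total variation distance, while each $d_k$ with $k\ge1$ metrizes convergence in distribution. We compare these distances for the following random variables. Let $X_n$ be independent random vectors in $\R^N$, let $Z_n:=(X_{n,j}^l-\E X_{n,j}^l)_{j\le N,\,l\le k_*}$, and let
\begin{equation}\label{form}
Q_{d,k_*}(a,X)=S(a,Z):=\sum_{m=0}^d\ \sum_{n_1<\dots<n_m}
\langle a_m(n_1,\dots,n_m),Z_{n_1}\otimes\dots\otimes Z_{n_m}\rangle,
\end{equation}
where only finitely many of the coefficient tensors are nonzero. We write $[a_m]^2$ for the sum of the squared coefficients of order $m$, and $[a_{1,d}]^2:=\sum_{m\ge1}[a_m]^2$. The influence $I_n(a)$ is the sum of all squared coefficients that involve the index $n$, and $\delta(a):=\max_nI_n(a)$. The quantities $I_n(a_d)$ and $\delta(a_d)$ are defined in the same way from the coefficients of order $d$.

The theorem that we improve is due to Kosov and Zhukova. It sharpens results of Nourdin and Poly \cite{NP} and of Bally and Caramellino \cite{BC}. The Doeblin condition $\mathfrak D(\omega,r,R)$ is recalled in Definition~\ref{doeblin}.

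\begin{theorem}[see Theorem 4.2 in \cite{KZ}]\label{T-KZ}
Let $F=Q_{d,k_*}(a,X)$ and $F'=Q_{d',k_*}(b,Y)$, where all $X_n,Y_n$ satisfy $\mathfrak D(\omega,r,R)$ and $[a_d],[b_{d'}]\ge A>0$. Let $d_*=\max(d,d')$. Then
$$
\TV(F,F')\le C\,d_k(F,F')^{\frac1{1+kd_*k_*}}+Ce^{-c/\delta(a_d)}+Ce^{-c/\delta(b_{d'})},
$$
where $C,c>0$ depend only on $k,d,d',N,k_*,\omega,r,R,A$.
\end{theorem}

Behind this exponent is the Carbery--Wright exponent \cite{CW}, the reciprocal of the total degree. The same is true of the general scalar bounds for log-concave laws and for densities of bounded variation in \cite{K18,K25,KZ26}. The $d$-th power of a Gaussian variable is a limit of multilinear polynomials with vanishing influences, so no exponent larger than $1/(1+kd)$ can serve all polynomials \eqref{form}; see Section~\ref{s5}. For a closely related Gaussian inequality, Davydov \cite[Section 5]{Dav} asked which classes of polynomials give intermediate orders. We show that there is a single obstruction in the whole range of exponents from $1/(1+kd)$ up to $2/(2+kd)$.

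Let $G_n$ be independent centered Gaussian vectors with the covariances of $Z_n$. For a polynomial $f$ of degree at most $d$ in Gaussian variables and an integer $\mu$, put
$$
\dist_\mu(f):=\inf\bigl\{\|f-y-\ell^\mu g\|_2\colon y\in\R,\ \ell\text{ affine},\ \deg g\le d-\mu\bigr\},
$$
with $g=0$ if $\mu>d$.

\begin{definition}\label{type}
Let $\kappa\ge1$ and $\eta>0$. The polynomial \eqref{form} is of \emph{type} $(\kappa,\eta)$ if at least one of the following holds:
\begin{itemize}
\item[(I)] $\kappa>d/2$ and $\dist_{\lfloor\kappa\rfloor+1}(S(a,G))\ge\eta$;
\item[(II)] $\kappa\ge d/2$ and at most $\kappa/2$ of the functions $a_1,\dots,a_d$ are nonzero.
\end{itemize}
\end{definition}

Our main result is the following.

\begin{theorem}\label{T-main}
Let $k,q\in\mathbb N$. In the setting of Theorem~\ref{T-KZ}, assume that $[a_{1,d}],[b_{1,d'}]\le B$, that $\E|X_n|^{72qk_*},\E|Y_n|^{72qk_*}\le M$ for all $n$, and that $F$ and $F'$ are of type $(\kappa,\eta)$. Then
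\begin{multline}\label{main}
\TV(F,F')\le C\,d_k(F,F')^{\frac1{1+k\kappa}}
+C\bigl(\delta(a)+\delta(b)\bigr)^q\,d_k(F,F')^{\frac1{1+kd_*}}\\
+Ce^{-c/\delta(a_d)}+Ce^{-c/\delta(b_{d'})},
\end{multline}
where $C,c>0$ depend only on $\kappa,\eta,q,B,M$ and the parameters in Theorem~\ref{T-KZ}.
\end{theorem}

Thus $k_*$ disappears from the exponents, and the worst-case exponent $1/(1+kd_*)$ survives only together with an arbitrarily high power of the influences. Condition (I) holds for every $\kappa>d/2$ as soon as the leading form of $S(a,\cdot)$ stays away from the forms that have a linear factor of multiplicity greater than $d/2$. For homogeneous sums of order $d\ge4$, condition (II) gives the exponent $2/(2+kd)$.

Section~\ref{s5} shows that the result is sharp in three respects. The bound fails near every polynomial $y+\ell^\mu g$ with $\ell$ nonconstant and $\mu>\kappa$. The leading exponent is optimal in (I) for each integer $\kappa\in(d/2,d]$, $d\ge2$, and in (II) for $\kappa=d/2$, $d\ge4$. Finally, the second term of \eqref{main} cannot be omitted. Unlike Theorem~\ref{T-KZ}, our theorem needs some moments (all moments are assumed in \cite{BC}), and its constants are not explicit.

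The proof writes the law of $F$ as a mixture of laws of trigonometric polynomials on a torus of fixed dimension. In the Gaussian case we show that, with overwhelming probability, such a polynomial agrees to high order, in suitable local coordinates, with an algebraic polynomial of degree at most $d$. Its sublevel estimates are stable under perturbations, and this lets us pass to general $X_n$.

Several ideas come from earlier work. Gaussian rotations, and the principle that poor anticoncentration forces low rank, are central in Kane's structure theorem \cite{Kane}; see also \cite{HMP}. The relation between anticoncentration and singularities is discussed in \cite{GM}. The threshold $2/d$ is familiar from log canonical thresholds of plane curves, and our treatment of it through symmetric functions of roots is in the spirit of \cite{PSS}. We also use the Lindeberg method as in \cite{MOO}, and the splitting and smoothing steps of \cite{NP,BC,KZ}.

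Section~\ref{s2} collects notation and known results. The Gaussian case is treated in Section~\ref{s3}. Theorem~\ref{T-main} is proved in Section~\ref{s4}, and the examples are in Section~\ref{s5}.

\section{Definitions, notation and known results}\label{s2}

We use $|\cdot|$ for Euclidean and Hilbert--Schmidt norms and for Lebesgue measure, and $\|\cdot\|_p$ for $L^p$ norms of random variables. A Euclidean space $H$ always carries the standard Gaussian measure. The operator $L=\Delta-\langle x,\nabla\rangle$ acts as $-l$ on the $l$-th Wiener chaos. Constants never depend on $\dim H$.

\begin{definition}\label{doeblin}
A random vector satisfies $\mathfrak D(\omega,r,R)$ if its law dominates $\omega$ times Lebesgue measure on a ball of radius $r$ whose center has norm at most $R$.
\end{definition}

We need the following standard inequalities. If $j\ge1$ and a real function $\phi$ satisfies $|\phi^{(j)}|\ge\gamma>0$ on an interval, then on this interval (see \cite{CCW})
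\begin{equation}\label{vdc}
|\{|\phi|\le h\}|\le C_j(h/\gamma)^{1/j}.
\end{equation}
A nonzero vector-valued polynomial $u$ of degree at most $j$ in a log-concave random vector satisfies (see \cite{CW})
\begin{equation}\label{cw}
\PP(|u|\le\varepsilon\|u\|_2)\le C_j\varepsilon^{1/j}.
\end{equation}
In the Gaussian case, $\|u\|_p$, $\|Du\|_p$ and $\|Lu\|_p$ are at most $C_{j,p}\|u\|_2$, and hypercontractivity gives
\begin{equation}\label{tail}
\PP(|u|>t\|u\|_2)\le C_j\exp(-c_jt^{2/j}).
\end{equation}
For independent centered vectors $Z_n$ with $\|Z_n\|_p\le M$, $p\ge2$, iteration of Burkholder's inequality gives
\begin{equation}\label{burk}
\|S(a,Z)-a_0\|_p\le C(d,p,M,Nk_*)[a_{1,d}].
\end{equation}
Finally, identify forms with symmetric tensors. By Bombieri's inequality \cite{BBEM}, with $c>0$ depending only on the degrees,
\begin{equation}\label{bomb}
c|T_1||T_2|\le|T_1T_2|\le|T_1||T_2|.
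\end{equation}

The next theorem is needed only in case (II).

\begin{theorem}[Karpushkin \cite{Kar}; see also the introduction of \cite{Gr}]\label{T-Kar}
Let $T$ be a real polynomial on $\R^2$ with $T(0)=0$, $\nabla T(0)=0$ and $|\{|z|\le1\colon|T(z)|\le h\}|=O(h^\beta)$, $\beta>0$. There are $\varepsilon,C>0$ with the following property. If $V$ is holomorphic near the closed unit ball of $\CC^2$, real at real points, and $|V-T|\le\varepsilon$ on that ball, then $|\{z\in\R^2\colon|z|\le\varepsilon,\ |V(z)|\le h\}|\le Ch^\beta$ for all $h>0$.
\end{theorem}

Let $\cT_K$ be the space of real trigonometric polynomials of degree at most $dk_*$ on $\mathbb T^K=\R^K/\mathbb Z^K$, with the uniform norm. For $P\in\cT_K$ put
$$
\mathcal C(P,h):=\sup_y|\{t\in\mathbb T^K\colon|P(t)-y|\le h\}|.
$$

\begin{lemma}\label{L-omin}
If $\Theta$ is uniform on $\mathbb T^K$, then $\TV(P(\Theta),P(\Theta)+h)\le C(K,dk_*)\,\mathcal C(P,h)$ for all $P\in\cT_K$ and $h>0$.
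\end{lemma}

\begin{proof}
By \cite{CLR}, the volume of the fibers of a globally subanalytic family of bounded sets is a polynomial in globally subanalytic functions and their logarithms. Hence $\psi(y):=|\{t\in[0,1]^K\colon y-h<P(t)\le y\}|$ is definable in $\R_{\rm an,exp}$, jointly in $(P,h,y)$. This structure is o-minimal \cite{DM}. So the line splits into a bounded number of points and intervals on which $\psi$ is monotone, uniformly in $P$ and $h$. The distance in question is the variation of $\psi$, which is therefore at most $C\sup\psi$.
\end{proof}

For $0<\rho\le1$, let $\cB_\kappa(\rho)$ be the set of $P\in\cT_K$ for which the following estimate \emph{fails}:
\begin{equation}\label{good}
|\{t\in[0,\rho]^K\colon|P(t)-y|\le h\}|\le\rho^{K-3}h^{1/\kappa}
\qquad\forall y\in\R,\ h>0.
\end{equation}

\section{The Gaussian case}\label{s3}

Let $b\ge1$. Call a centered stationary Gaussian field $W\colon\mathbb T^K\to H$ \emph{$b$-admissible} if it is a trigonometric polynomial of degree at most $k_*$, the vector $W(0)$ is standard, and $W(0),\partial_1W(0),\dots,\partial_KW(0)$ are independent, the derivatives having a common covariance between $b^{-1}I$ and $bI$. This section is devoted to the following theorem.

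\begin{theorem}\label{T-G}
Given $d,k_*,q$ and $\kappa\ge1$, there is $K_0$ such that for all $K\ge K_0$ and $b\ge1$ there is $C$ with the following property. Let $f$ be a centered polynomial on $H$ of degree at most $d$ with $b^{-1}\le\|f\|_2\le b$. Assume that either
\begin{itemize}
\item[(I)] $\kappa>d/2$ and $\dist_\mu(f)\ge b^{-1}$, where $\mu=\lfloor\kappa\rfloor+1$, or
\item[(II)] $\kappa\ge d/2$ and $f$ has $s\le\kappa/2$ nonzero chaos components.
\end{itemize}
Then every $b$-admissible field $W$ satisfies
\begin{equation}\label{G}
\PP\bigl(\dist(f\circ W,\cB_\kappa(\rho))\le\rho\bigr)\le C\rho^q,\qquad 0<\rho\le1.
\end{equation}
\end{theorem}

We begin with a variant of Kane's strong anticoncentration inequality \cite{Kane}.

\begin{lemma}\label{L-rank}
Let $u$ be a vector-valued polynomial on $H$, let $J\in\mathbb N$ and $0<\tau<1$. Consider the set of $x$ such that $|u(x)|\le\tau^3$ and $Du(x)$ is at distance greater than $\tau$ from the operators of rank at most $J$. Its measure is at most $C(J,\deg u)\,\tau^J(1+\|u\|_2)^J$.
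\end{lemma}

\begin{proof}
Put $W(t)=J^{-1/2}\sum_{i\le J}(g_i\cos2\pi t_i+g_i'\sin2\pi t_i)$ with independent standard $g_i,g_i'$, and $\bar u=u\circ W$. Condition on $W(0)=x$ with $x$ in the set. Given the other columns of $D\bar u(0)$, the distance from one column to their span is the norm of a Gaussian vector with second moment at least $\tau^2/J$. By \eqref{cw}, with conditional probability at least $1/2$ the least singular value of $D\bar u(0)$ is at least $c_0\tau$, where $c_0=c_0(J)\in(0,1)$.

Let $\Omega$ be the set of $t\in[0,1]^J$ where $|\bar u|\le\tau^3$ and this singular value is at least $c_0\tau$. By stationarity the measure to be estimated is at most $2\E|\Omega|$. Put $\xi=1+\sup|D^2\bar u|$, so that $\|\xi\|_J\le C(1+\|u\|_2)$. If $t,t'\in\Omega$ and $|t-t'|\le c_0\tau/\xi$, then Taylor's formula gives $2\tau^3\ge c_0\tau|t-t'|/2$. Cutting $[0,1]^J$ into at most $C(\xi/\tau)^J$ cubes of diameter at most $c_0\tau/\xi$, we get $|\Omega|\le C(\xi\tau)^J$.
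\end{proof}

For the rest of the section, suppose that Theorem~\ref{T-G} is false for some $d,k_*,q,\kappa$. Then there is a sequence of data $(K,b,H,f,W,\rho)$ with $K\to\infty$ for which the probability in \eqref{G} exceeds $\rho^q$. For each pair $K,b$ the number $\rho$ can be taken arbitrarily small, so we assume that $(bK)^K\le\log(1/\rho)$. We suppress the index of the sequence and fix a nonprincipal ultrafilter. All assertions are meant for a set of indices in the ultrafilter, and limits are taken along it. In particular, the alternative (I) or (II) and the orders of the nonzero chaos components do not depend on the index.

A sequence of numbers or tensors is \emph{moderate} if its norm is at most $\rho^{-\varepsilon}$ for every $\varepsilon>0$. It is \emph{negligible}, written $\approx0$, if its norm is at most $\rho^\varepsilon$ for some $\varepsilon>0$. The letter $\md$ denotes moderate factors. Moderate real sequences modulo negligible ones form a field $\F\supset\R$. An event is \emph{rare} if its probability is at most $\rho^C$ for every $C$. A polynomial on $H$ is moderate if it has bounded degree and moderate $L^2$ norm. By \eqref{tail}, a polynomial $w$ of bounded degree satisfies $|D^jw|\le\md\|w\|_2$ for all $j$ outside a rare set. We discard such sets without comment.

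Let $\cE\subset H$ be the set of $x$ for which the event in \eqref{G} has conditional probability at least $\rho^q/2$ given $W(0)=x$. Its measure is at least $\rho^q/2$. We shall replace $\cE$ finitely many times by subsets that are not rare. In particular, we can \emph{freeze} a uniformly moderate real function on $\cE$, that is, make it constant up to an error $\rho$. To do so, cut its range into at most $\rho^{-2}$ intervals and keep the most probable one.

We write $w\in\cI_j$ if $w$ is a moderate polynomial and $D^iw\approx0$ uniformly on $\cE$ for $0\le i<j$. Note that $\cI_i\cI_j\subset\cI_{i+j}$. For fixed $K'$ we identify $\CC^{K'}$ with the first $K'$ coordinates of $\CC^K$.

\begin{lemma}\label{L-van}
Let $w\in\cI_j$, $j\ge1$.
\begin{itemize}
\item[(a)] If $j>\deg w$, then $\|w\|_2\approx0$.
\item[(b)] There is $\varepsilon_0>0$ such that, for each fixed $K'$, on the event $\{W(0)\in\cE\}$ minus a rare event we have
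$|w(W(t))|\le\md|t|^j+\rho^{\varepsilon_0}$ for all $t\in\CC^{K'}$ with $|t|\le1$.
\item[(c)] If $j\ge2$, then $Lw\in\cI_{j-2}$ after a rare set is removed from $\cE$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise let $w_l$ be the highest chaos component whose norm is not negligible. Outside a rare set, $D^lw$ differs negligibly from the constant tensor $D^lw_l$, of norm $\sqrt{l!}\|w_l\|_2$. This contradicts $w\in\cI_j$.

(b) Choose $\sigma=\rho^\varepsilon$, $\varepsilon>0$, with $|D^iw|\le\sigma^j$ on $\cE$ for $i<j$. Let $x(t)$, $t\in\R$, be either $W(t\theta)$ with $|\theta|=1$, or $g\cos t+g'\sin t$ with independent standard $g,g'$. In both cases $x(t)$ is standard, and $\dot x(t)$ is independent of $x(t)$ with covariance at most $bI$. Hence $A_i(t):=D^iw(x(t))$ satisfies $|\dot A_i(t)|\le\xi_i(t)|A_{i+1}(t)|$ with $\|\xi_i(t)\|_p\le C_p\sqrt b$. Descending induction from $i=j$, with the inequalities of H\"older and Minkowski, gives for every $p$
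\begin{equation}\label{curve}
\|1_{\{x(0)\in\cE\}}A_i(t)\|_p\le\md\sigma^{j-i},\qquad 0\le t\le\sigma,\quad 0\le i\le j.
\end{equation}
By Markov's inequality, on $\{W(0)\in\cE\}$ minus a rare event, the mean of $|w\circ W|$ over the ball of radius $\sigma$ in $\R^{K'}$ is at most $\sigma^{j-1/2}$. Outside another rare event the trigonometric polynomial $w\circ W$ has moderate coefficients. It then differs from its Taylor polynomial of degree $j-1$ by at most $\md|t|^j$ on the complex unit ball. By equivalence of norms, the coefficients of that Taylor polynomial are $O(\sigma^{1/2})$, which proves (b).

(c) The estimate \eqref{curve} also holds for tensor-valued $w$. Since $D^iL=(L-i)D^i$, it suffices to treat $j=3$. By Mehler's formula, $\E_{g'}w(x\cos\sigma+g'\sin\sigma)$ equals $w+\sigma^2Lw/2$ up to an error of $L^p$ norm at most $\md\sigma^4$. So \eqref{curve} gives $\|1_\cE Lw\|_p\le\md\sigma$ for every $p$, and $|Lw|\le\sqrt\sigma$ on $\cE$ minus a rare set.
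\end{proof}

The next lemma provides the local coordinates.

\begin{lemma}\label{L-form}
Fix $n_0>d$. After shrinking $\cE$, there is a fixed $J$ such that
\begin{equation}\label{normal}
f=y_0+\Phi(u_1,\dots,u_J)+w.
\end{equation}
Here $y_0$ is a constant, $w\in\cI_{n_0}$, $u_i\in\cI_1$, and $\langle\nabla u_i,\nabla u_j\rangle-\delta_{ij}\in\cI_1$. The polynomial $\Phi$ has moderate coefficients, $\Phi(0)=0$, $\deg\Phi\le d$, and $\Phi\ne0$ over $\F$.
\end{lemma}

\begin{proof}
We first ignore the bound on $\deg\Phi$ and obtain \eqref{normal} with $w\in\cI_m$ by induction on $m$. For $m=1$ we freeze $f$ and take $J=0$.

Let $w\in\cI_m$, and view $A(x)=D^mw(x)$ as an operator from $H$ to $H^{\otimes(m-1)}$. Apply Lemma~\ref{L-rank} to $D^{m-1}w$, with $\tau$ a small fixed power of $\rho$ and with a large fixed rank $J_0$. On at least half of $\cE$ we get $|A(x)-A_0(x)|\le\tau$, where $A_0(x)$ has rank $j_0(x)\le J_0$.

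Let $Y_1,\dots,Y_{J_0}$ be independent tensor products of $m-1$ independent standard Gaussian vectors, and put $v_i=\langle D^{m-1}w,Y_i\rangle$. Then $\nabla v_i=A^*Y_i$. Fix $x$. The projections $Y_1',\dots,Y_{j_0}'$ of $Y_1,\dots,Y_{j_0}$ onto the range of $A_0(x)$ are independent and isotropic, so their determinant has second moment $j_0!$. By \eqref{cw} and Markov's inequality, with probability at least $1/2$,
$$
\|v_i\|_2\le C\|w\|_2,\quad |(A-A_0)^*Y_i|\le C\tau,\quad |Y_i'|\le C,\quad |\det(Y_i')|\ge1/C.
$$
In this case every unit vector in the range of $A_0$ is a combination of the $Y_i'$ with bounded coefficients. So every orthogonal projection $\Pi$ of $H$ satisfies
\begin{equation}\label{span}
|A(x)\Pi|\le C\tau+C\sum_i|\Pi\nabla v_i(x)|.
\end{equation}
By Fubini's theorem we can fix the $Y_i$ so that the $v_i$ are moderate and \eqref{span} holds on half of the remaining set.

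Treat the $v_i$ one at a time. Freeze $v_i$ and the products $\langle\nabla v_i,\nabla u_j\rangle$ at values $c_0$ and $c_j$. Put $v=v_i-c_0-\sum_jc_ju_j$ and freeze $|\nabla v|$. If its value is negligible, discard $v$. Otherwise divide $v$ by this value and append it to the list $u$. At the end, \eqref{span} shows that $A(x)$ is negligible on the orthogonal complement of the vectors $\nabla u_j(x)$. Since the tensor $A(x)$ is symmetric,
$$
A(x)\approx\sum c_{i_1\dots i_m}(x)\,\nabla u_{i_1}(x)\otimes\dots\otimes\nabla u_{i_m}(x)
$$
with symmetric moderate coefficients, which we freeze. Then $w-\frac1{m!}\sum c_{i_1\dots i_m}u_{i_1}\cdots u_{i_m}$ lies in $\cI_{m+1}$. This completes the induction.

To reduce the degree, pick $x\in\cE$ and let $x(z)=x+\sum z_i\nabla u_i(x)$. Over $\F$ we have $U(z):=u(x(z))=z+O(|z|^2)$ and
$$
\Phi_1(z):=f(x(z))-y_0=\Phi(U(z))+O(|z|^{n_0}).
$$
Let $\Psi$ be the formal inverse of $U$, truncated at order $n_0$. Then $\Phi=\Phi_1\circ\Psi+O(|z|^{n_0})$. We replace $u$ by $\Psi(u)$ and $\Phi$ by $\Phi_1$, which has degree at most $d$. If $\Phi$ vanished over $\F$, Lemma~\ref{L-van}(a) would give $\|f-y_0\|_2\approx0$, whereas $\|f-y_0\|_2\ge b^{-1}$.
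\end{proof}

We move the terms of $\Phi$ with negligible coefficients into $w$. Let $T$ be the lowest homogeneous part of $\Phi$, let $m\le d$ be its degree, and let $T_0:=\lim T/|T|$, a nonzero real form on $\R^J$. We are free to apply an orthogonal transformation to $u$.

\begin{lemma}\label{L-mult}
Let $n_0>d^2$ and $m>\kappa$. In case {\rm(I)}, every irreducible factor of $\Phi$ over $\F$ has multiplicity at most $\kappa$. In case {\rm(II)}, every irreducible factor of $T_0$ has multiplicity at most $2s-1$.
\end{lemma}

\begin{proof}
(I) Suppose that a factor has multiplicity at least $\mu>d/2$. It has degree one. It vanishes at the origin, since otherwise $m\le d-\mu<\kappa$. So we may assume that $z_1^\mu$ divides $\Phi$ over $\F$.

Let $\mathcal S$ be the ring of sequences of polynomials in $v\in H$, of bounded degree and with moderate coefficient tensors, modulo those with negligible coefficient tensors. By \eqref{bomb}, it is a graded integral domain. Take any sequence of points $x\in\cE$. Write $v=(v_1,v')$, where $v_1$ is the coordinate along the unit vector $e(x)$ parallel to $\nabla u_1(x)$. The elements $f_x(v)=f(x+v)-y_0$ and $U(v)=u_1(x+v)$ of $\mathcal S$ satisfy
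$$
f_x=U^\mu g+O(|v|^{n_0}),\qquad U=v_1+O(|v|^2),\qquad g\in\mathcal S.
$$
As in the proof of Lemma~\ref{L-van}(a), $f_x$ is nonzero in $\mathcal S$, and its leading form does not depend on $x$.

Let $j\ge2$ be the order of $U(0,v')$ at zero, and suppose that $j\le d$. Let $\phi$ be its lowest form. Give $v_1$ weight $j$ and $v'$ weight $1$. All terms of $f_x$ have weight at most $d^2<n_0$. Hence the part of $f_x$ of lowest weight is a nonzero multiple of $(v_1+\phi)^\mu$. Its ordinary degree is at least $j\mu>d$, which is impossible. Therefore $j>d$, and truncation at degree $d$ shows that $v_1^\mu$ divides $f_x$.

The linear form $v_1$ is prime in $\mathcal S$, since the quotient is the analogous ring for a hyperplane. As $2\mu>d$, the common leading form of the $f_x$ cannot be divisible by the $\mu$-th powers of two nonproportional linear forms. So $e(x)\approx\pm e$ for a unit vector $e$ independent of $x$.

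Freeze $\langle e,x\rangle$ at a value $x_0$ and put $\ell=\langle e,\cdot\rangle-x_0$. Divide with remainder: $f-y_0=\ell^\mu g_0+w_0$, where $\deg g_0\le d-\mu$ and $w_0$ has degree less than $\mu$ in the direction $e$. By Taylor's formula, $g_0$ and $w_0$ are fixed polynomials in $\ell$ and the derivatives $\partial_e^i(f-y_0)$, so they are moderate. For every sequence $x\in\cE$, the element $w_0(x+v)$ of $\mathcal S$ is divisible by $\langle e,v\rangle^\mu$, and hence is zero. Choosing the points $x$ nearly worst possible, we get $w_0\in\cI_{d+1}$. Lemma~\ref{L-van}(a) now gives $\dist_\mu(f)\approx0$, a contradiction.

(II) For a form $T'$ of degree $j\ge2$ with moderate coefficients,
$$
L[T'(u)]=\sum_{i,i'}\partial_i\partial_{i'}T'(u)\langle\nabla u_i,\nabla u_{i'}\rangle+\sum_i\partial_iT'(u)Lu_i\in(\Delta T')(u)+\cI_{j-1}.
$$
Let $l_1,\dots,l_s$ be the orders of the chaos components of $f$. Since $f-y_0\in T(u)+\cI_{m+1}$, Lemma~\ref{L-van}(c) gives
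$$
(L+l_1)\cdots(L+l_s)(f-y_0)\in(\Delta^sT)(u)+\cI_{m-2s+1}.
$$
The left side is constant and $m>2s$. Taking derivatives of order $m-2s$ at a point of $\cE$, we get $\Delta^sT\approx0$, and so $\Delta^sT_0=0$. Thus on the unit sphere $T_0$ is a sum of spherical harmonics of degrees at least $m-2s+2$. Following an argument of Brelot and Choquet, write $T_0=g^2g_1$ with $g_1$ square-free. The integral of $T_0g_1$ over the sphere is positive. Hence $\deg g_1\ge m-2s+2$, that is, $\deg g\le s-1$.
\end{proof}

\begin{lemma}\label{L-sub}
If $n_0=n_0(d)$ is large enough, then there is $C$ such that the following holds for every small $\varepsilon>0$, with $\alpha=\rho^\varepsilon$ and $\rho_1=\rho/\alpha$. Let $V$ be holomorphic on the ball $|z|<\alpha^3$ of $\CC^J$ and real at real points, with $|V-\Phi|\le\alpha^{n_0}$. Then
$$
|\{z\in\R^J\colon|z|\le\rho_1,\ |V(z)|\le h\}|\le\alpha^{-C}\rho_1^{J-2}h^{1/\kappa}\qquad\forall h>0.
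$$
\end{lemma}

\begin{proof}
If $m\le\kappa$, rotate so that the coefficient of $z_1^m$ in $T$ is not negligible. By Cauchy's estimates, $|\partial_1^mV|\ge\alpha$ for $|z|\le\rho_1$. By \eqref{vdc}, each section in the direction $z_1$ has length at most $\min\{1,C(h/\alpha)^{1/m}\}\le C(h/\alpha)^{1/\kappa}$, and the claim follows.

Let $m>\kappa$. Then $J\ge2$ by Lemma~\ref{L-mult}. After a rotation, chosen below, we fix real $z_3,\dots,z_J$ of size at most $\rho_1$. Then $V(z_1,z_2)$ is within $2\alpha^{n_0}$ of $\phi(z_1,z_2):=\Phi(z_1,z_2,0)$, and it suffices to bound the area of the section by $\alpha^{-C}h^{1/\kappa}$. We use the fact that, in characteristic zero, a square-free polynomial has simple roots on a generic line.

\emph{Case} (II). Choose the plane so that $T_0$ restricts to a nonzero binary form whose roots have multiplicity at most $2s-1<\kappa$. Since $m\le2\kappa$, its sublevel set in the unit disc has area at most
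$$
C\int_0^1\min\{1,(h/t^{2\kappa})^{1/(2s-1)}\}\,t\,dt\le Ch^{1/\kappa}.
$$
The functions $\alpha^{-4m}|T|^{-1}V(\alpha^4z_1,\alpha^4z_2)$ converge to this form on the complex unit ball, uniformly over the admitted $V$ and $z_3,\dots,z_J$. Theorem~\ref{T-Kar} gives the bound.

\emph{Case} (I). Let $d_0=\deg\Phi$ and $\nu=\max(\lfloor\kappa\rfloor,d_0/2)$, so that $\nu\le\kappa<m\le d_0\le2\nu$. Choose the plane so that the coefficients of $z_2^m$ and $z_2^{d_0}$ in $\phi$ are not negligible and, for some $z_1\in\F$, all roots of $\phi(z_1,\cdot)$ over $\F$ have multiplicity at most $\nu$.

For a list $y_1,\dots,y_j$ with $\nu<j\le2\nu$, consider all products
$$
\prod_{i\in I}(y_i-y_{\pi(i)}),\qquad I\subset\{1,\dots,j\},\quad \#I=2(j-\nu),\quad \pi\colon I\to\{1,\dots,j\}\text{ injective}.
$$
Their number is at most some $L_0=L_0(d)$. Let $\sigma_l$, $l\ge1$, be the elementary symmetric functions of these products. Each $\sigma_l$ is a symmetric polynomial in the $y_i$, homogeneous of degree $2l(j-\nu)\le ld$. For complex $y_i$, the largest modulus $\mathcal P$ of the products is comparable to $\max_l|\sigma_l|^{1/l}$. Moreover,
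\begin{equation}\label{roots}
\prod_i|y-y_i|^2\ge c\,\mathcal P\min_i|y-y_i|^{2\nu}\qquad\forall y\in\CC.
\end{equation}
Indeed, $|y_i-y_{\pi(i)}|\le2\max(|y-y_i|,|y-y_{\pi(i)}|)$, and each index occurs in at most two pairs.

If all multiplicities in the list are at most $\nu$, then some product is nonzero. To see this, suppose first that one value occurs more than $j/2$ times. Then pair each of the other entries, in both directions, with its own copy of that value. Otherwise, list equal values consecutively and shift cyclically by $\lfloor j/2\rfloor$. In both cases we get at least $2(j-\nu)$ pairs of distinct values.

Apply this to all $d_0$ roots of $\phi(z_1,\cdot)$. Each $\sigma_l$ is then a polynomial in $z_1$ of degree at most $ld$, and one of them is nonzero over $\F$. Put $M_0=13L_0d$. By Cauchy's estimates there is a complex $z_*$ with $|z_*|=\alpha^{M_0}$ at which $\mathcal P\ge\alpha^{M_0d+1/2}$.

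For $|z_1|\le\alpha^5$ and $|z_2|=\alpha^4$, the term in $z_2^m$ dominates both $\phi$ and $V$. By Rouch\'e's theorem each of them has exactly $m$ roots in $|z_2|<\alpha^4$, which we call small. At most $2(d_0-m)$ pairs in a product involve the other roots of $\phi$, and all its roots are moderate. Hence the list of small roots of $\phi(z_*,\cdot)$ has $\mathcal P\ge\alpha^{M_0d+1}$.

From now on, $\sigma_l(z_1)$ refers to the small roots of $V(z_1,\cdot)$. These functions are holomorphic and bounded by $1$ for $|z_1|\le\alpha^5$, and real for real $z_1$. The $i$-th power sums of the small roots of $V$ and $\phi$ differ in modulus by
$$
\frac{i}{2\pi}\Bigl|\oint_{|z_2|=\alpha^4}z_2^{i-1}\log(V/\phi)\,dz_2\Bigr|\le C\alpha^{n_0-4d-1}.
$$
Take $n_0=L_0(M_0d+2)+4d+3$. Then $|\sigma_l(z_*)|\ge\alpha^{l(M_0d+2)}$ for some $l$. The Taylor terms of order greater than $ld$ contribute at most $2\alpha^{(M_0-5)(ld+1)}=o(\alpha^{l(M_0d+2)})$ at $z_*$. So some Taylor coefficient of order $j\le ld$ has modulus at least $2\alpha^{n_0}$. For small $\varepsilon$ it follows that $|\sigma_l^{(j)}|\ge\alpha^{n_0}$ on $[-\rho_1,\rho_1]$. Since $j/(2l\kappa)\le d/(2\kappa)<1$, the estimate \eqref{vdc} (not needed if $j=0$) gives
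\begin{equation}\label{int}
\int_{-\rho_1}^{\rho_1}|\sigma_l(z_1)|^{-1/(2l\kappa)}\,dz_1\le C\alpha^{-n_0}.
\end{equation}

Let $y_i$ be the small roots of $V(z_1,\cdot)$. By the minimum modulus principle, $|V|\ge\alpha\prod_i|z_2-y_i|$ for $|z_2|\le\alpha^4$. By \eqref{roots}, for fixed $z_1$ the set of real $z_2$ with $|z_2|\le\rho_1$ and $|V|\le h$ has length at most
$$
\min\bigl\{1,C(h\alpha^{-1}|\sigma_l|^{-1/(2l)})^{1/\nu}\bigr\}\le C(h/\alpha)^{1/\kappa}|\sigma_l|^{-1/(2l\kappa)}.
$$
Together with \eqref{int}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-G}]
Take $n_0$ from Lemma~\ref{L-sub} and the corresponding representation \eqref{normal}. Then fix a small $\varepsilon>0$, put $\alpha=\rho^\varepsilon$, and fix $K'$ with $\varepsilon(K'-J)>q+1$. Let $v(t)=u(W(t))-u(W(0))$ for $t\in\CC^{K'}$.

Given $W(0)\in\cE$, the $J\times K'$ matrix $Dv(0)$ has independent centered Gaussian columns with a common covariance at least $(2b)^{-1}I$. In a standard Gaussian matrix of this size, the distance from a row to the span of the others has the $\chi$ distribution with $K'-J+1$ degrees of freedom. Hence $Dv(0)$ has a right inverse $\Lambda$ of operator norm at most $1/\alpha$, except with conditional probability at most $C(\alpha\sqrt b)^{K'-J+1}\le\rho^{q+1}$.

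By the definition of $\cE$, we can therefore choose an outcome in the event of \eqref{G} with the following properties: $W(0)\in\cE$, the inverse $\Lambda$ exists, Lemma~\ref{L-van}(b) applies to $w$, and $f\circ W$ and $v$ have moderate Fourier coefficients. There is then $P\in\cT_K$ with $\|P-f\circ W\|_\infty\le2\rho$ that violates \eqref{good} for some $y$ and $h$. Necessarily $h\le\rho$ and the sublevel set is nonempty, so $y\approx y_0$. By \eqref{normal}, for $t_0\in[0,\rho]^K$ and $t\in\CC^{K'}$ with $|t|\le1$,
\begin{equation}\label{close}
|P(t_0+t)-y-\Phi(v(t))|\le\md|t|^{n_0}+\rho^{\varepsilon_1},
\end{equation}
where $\varepsilon_1>0$ does not depend on $\varepsilon$ or $K'$.

The derivative of $z\mapsto v(\Lambda z)$ is within $1/2$ of the identity for $|z|\le2\alpha^3$. So there is a holomorphic map $\tau$ on the ball $|z|<\alpha^3$ with $v(\tau(z))=z$, $\tau(0)=0$ and $\|D\tau\|_{\rm op}\le2/\alpha$. It maps real points into $E:=\Lambda\R^J$. The image of the real ball of radius $\rho_1=\rho/\alpha$ contains the ball of radius $\sqrt K\rho$ in $E$. If $\varepsilon n_0<\varepsilon_1$, then \eqref{close} shows that $V(z)=P(t_0+\tau(z))-y$ satisfies the assumptions of Lemma~\ref{L-sub}.

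Hence every section of the set in \eqref{good} by a translate of $E$ has volume at most $(2/\alpha)^J\alpha^{-C}\rho_1^{J-2}h^{1/\kappa}$. The projection of the cube onto $E^\perp$ has volume at most $(\sqrt K\rho)^{K-J}$. The set therefore has volume at most $\md\alpha^{-C-2J}\rho^{K-2}h^{1/\kappa}$. For small $\varepsilon$ this gives \eqref{good}, a contradiction.
\end{proof}

\section{Total variation bounds under the Doeblin condition}\label{s4}

Let $F=S(a,Z)$ satisfy the assumptions of Theorem~\ref{T-main}. In estimating shifts of $F$ we may assume that $a_0=0$. Fix a multiple $K$ of $d$ such that $K\ge72qd^2k_*$ and Theorem~\ref{T-G} applies with $36q$ in place of $q$.

Let $\zeta_n$ be uniform in the ball of radius $r$ of $\CC^N$, and let $x_n$ be the center of the ball in Definition~\ref{doeblin}. The vector $\operatorname{Re}\zeta_n$ has a bounded density. So, for some $p_0=p_0(\omega,r,N)\in(0,1)$, the law of $X_n$ is a mixture of the law of $x_n+\operatorname{Re}\zeta_n$, with weight $p_0$, and the law of another vector $U_n$. Give the index $n$ a color $\chi_n\in\{0,\dots,K\}$, each nonzero color having probability $p_0/K$. Taking all these variables independent, put
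$$
X_n(t)=\begin{cases}U_n,&\chi_n=0,\\
x_n+\operatorname{Re}(e^{2\pi it_{\chi_n}}\zeta_n),&\chi_n\ne0,\end{cases}
\qquad t\in\mathbb T^K.
$$
Define $Z_n(t)$ from $X_n(t)$ as before, and let $P(t)=S(a,Z(t))$. Then $P$ is a stationary random element of $\cT_K$, and each $P(t)$ has the law of $F$. By Lemma~\ref{L-omin},
\begin{equation}\label{mix}
\TV(F,F+h)\le C\,\E\,\mathcal C(P,|h|).
\end{equation}

For a unit vector $\theta$, let $\phi_\theta(x)=\sum_{j\le N,\,l\le k_*}\theta_{jl}x_j^l$. The variances of $\phi_\theta(x_n+\operatorname{Re}\zeta_n)$ and of $\langle\nabla\phi_\theta(x_n+\operatorname{Re}\zeta_n),\operatorname{Im}\zeta_n\rangle$ are positive and continuous in $(\theta,x_n)$. By compactness, the covariance $\Sigma_n$ of $Z_n$ lies between $cI$ and $CI$. For the same reason, given $\chi_n=i$, the vector $\partial_iZ_n(0)$ is bounded and has covariance at least $cI$. It changes sign under $\zeta_n\mapsto\bar\zeta_n$, which preserves $Z_n(0)$, and it vanishes if $\chi_n\ne i$. Thus $Z_n(0),\partial_1Z_n(0),\dots,\partial_KZ_n(0)$ are centered and uncorrelated.

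Let $G_n(\cdot)$ be independent centered Gaussian fields with the covariances of $Z_n(\cdot)$. Then $W=(\Sigma_n^{-1/2}G_n)_n$, with $n$ running over the indices in \eqref{form}, is $b$-admissible for some $b$ depending only on the parameters. Write $\widetilde P(t):=S(a,G(t))=f(W(t))$. The terms of order $m$ form the $m$-th chaos component of $f$, whose norm is comparable to $[a_m]$. After increasing $b$, Theorem~\ref{T-G} applies to $\widetilde P$.

The next lemma transfers small probabilities from $\widetilde P$ to $P$.

\begin{lemma}\label{L-tr}
Let $\delta=\delta(a)\le1$. There is $C_1\ge1$ such that, for every Borel set $\mathcal A\subset\cT_K$,
$$
\PP(P\in\mathcal A)\le C\,\PP\bigl(\dist(\widetilde P,\mathcal A)\le C_1\delta^{1/12}\bigr)+C\delta^{3q}.
$$
\end{lemma}

\begin{proof}
Put $\lambda=\delta^{1/12}$ and $I_n=I_n(a)$. Let $P_n$ be obtained from $P$ by replacing $Z_1,\dots,Z_n$ with $G_1,\dots,G_n$. Set
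$$
\pi_j=\max_{n\ge0}\PP(\dist(P_n,\mathcal A)\le j\lambda),\qquad
\widetilde\pi_j=\PP(\dist(\widetilde P,\mathcal A)\le j\lambda).
$$
Choose a smooth $\psi\colon\cT_K\to[0,1]$ that equals $1$ on the $j\lambda$-neighborhood of $\mathcal A$, vanishes outside the $(j+1)\lambda$-neighborhood, and satisfies $|D^3\psi|\le C\lambda^{-3}$.

Write $P_{n-1}=R_n+\Delta_n$ and $P_n=R_n+\widetilde\Delta_n$, where $R_n$ collects the terms without the index $n$. Given the other fields, $\Delta_n$ and $\widetilde\Delta_n$ have the same first and second moments. By \eqref{burk} and equivalence of norms on $\cT_K$, their norms have $L^{72q}$ norm at most $C\sqrt{I_n}$. So $\E\psi(P_{n-1})-\E\psi(P_n)$ reduces to two Taylor remainders of order three. We estimate the one for $\Delta_n$; the other is treated in the same way.

If $\|\Delta_n\|_\infty\le\delta^{-1/24}\sqrt{I_n}$, then $\|\Delta_n\|_\infty\le\lambda$, and the remainder vanishes unless $\dist(P_{n-1},\mathcal A)\le(j+2)\lambda$. On the complementary event we use the moment bound. The expected remainder is therefore at most
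$$
C\lambda^{-3}I_n^{3/2}\bigl(\delta^{-1/8}\pi_{j+2}+\delta^{(72q-3)/24}\bigr).
$$
Since $\sum_nI_n^{3/2}\le dB^2\sqrt\delta$, summation gives $\pi_j\le\widetilde\pi_{j+1}+C\delta^{1/8}\pi_{j+2}+C\delta^{3q}$. Iterating this inequality $24q$ times from $j=0$ proves the lemma.
\end{proof}

At smaller scales we use only the coefficients of order $d$.

\begin{lemma}\label{L-fine}
For $0<\rho\le1$, we have $\PP(P\in\cB_d(\rho))\le C\rho^{36q}+Ce^{-c/\delta(a_d)}$.
\end{lemma}

\begin{proof}
We may assume that $\rho$ is small. Split the nonzero colors into $K/d$ groups of size $d$. For a group $\gamma$, put $\Gamma_\gamma=(\prod_{i\in\gamma}\partial_i)P$. The only terms of \eqref{form} that survive are those of order $d$ whose indices carry exactly the colors of $\gamma$, and each of their factors is differentiated once. Let $\Psi_\gamma$ be the sum of their squared coefficients.

We have $\E\Psi_\gamma=d!(p_0/K)^d[a_d]^2$. Changing $\chi_n$ changes $\Psi_\gamma$ by at most $I_n(a_d)$, and $\sum_nI_n(a_d)^2\le d[a_d]^2\delta(a_d)$. By the bounded differences inequality, all $\Psi_\gamma$ are at least $c[a_d]^2$, except with probability $C\exp(-c[a_d]^2/\delta(a_d))$.

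Condition on such a coloring. The $\Gamma_\gamma(0)$ are then independent polynomials of degree at most $dk_*$ in the log-concave vector $(\zeta_n)$, and $\E\Gamma_\gamma(0)^2\ge c\Psi_\gamma$. By \eqref{cw}, some $|\Gamma_\gamma(0)|$ exceeds $2\sqrt\rho$, except with probability $C\rho^{K/(2d^2k_*)}\le C\rho^{36q}$. The differentiated factors are bounded and centered, so by \eqref{burk} all moments of $\sup|\nabla\Gamma_\gamma|$ are bounded. Except with probability $C\rho^{36q}$, these suprema are at most $\rho^{-1/4}$. Then some $|\Gamma_\gamma|$ is at least $\sqrt\rho$ on all of $[0,\rho]^K$.

By the polarization identity
$$
2^dd!\prod_{i\in\gamma}\partial_i=\sum_{\theta\in\{\pm1\}^\gamma}\Bigl(\prod_{i\in\gamma}\theta_i\Bigr)\partial_\theta^d,
$$
this cube is covered by the sets $\{|\partial_\theta^dP|\ge\sqrt\rho\}$. On a line in the direction $\theta$, the function $P$ is a trigonometric polynomial of bounded degree, so the corresponding set consists of boundedly many intervals within the cube. By \eqref{vdc}, the volume in \eqref{good} is at most $C\rho^{K-1}(h/\sqrt\rho)^{1/d}\le\rho^{K-3}h^{1/d}$.
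\end{proof}

We now combine the two ranges of scales.

\begin{theorem}\label{T-shift}
If $F$ satisfies the assumptions of Theorem~\ref{T-main}, then
$$
\TV(F,F+h)\le C|h|^{1/\kappa}+C\delta(a)^{2q}|h|^{1/d}+Ce^{-c/\delta(a_d)}\qquad\forall h\in\R.
$$
\end{theorem}

\begin{proof}
Let $h>0$ and $\delta=\delta(a)$. Put $\kappa_i=\kappa$ if $2^{-i}\ge C_1\delta^{1/12}$, and $\kappa_i=d$ otherwise. Call a dyadic cube $t+[0,2^{-i}]^K$ bad if $P(t+\cdot)\in\cB_{\kappa_i}(2^{-i})$. Let $V_i$ be the total volume of the bad cubes of generation $i$, and let $V_{-1}=1$.

Let $i_1$ be the largest integer with $2^{-36qi_1}\ge e^{-c/\delta(a_d)}$, where $c$ comes from Lemma~\ref{L-fine}. By stationarity, $\E V_i=\PP(P\in\cB_{\kappa_i}(2^{-i}))$. Theorem~\ref{T-G} and Lemma~\ref{L-tr} in the first range of scales, and Lemma~\ref{L-fine} in the second, give
$$
\E V_i\le C2^{-36qi},\qquad 0\le i\le i_1.
$$
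Each point of the torus lies either in a bad cube of generation $i_1$, or in a cube of some generation $i\le i_1$ that is not bad while all its ancestors are. By \eqref{good},
$$
\mathcal C(P,h)\le V_{i_1}+\sum_{i=0}^{i_1}8^iV_{i-1}h^{1/\kappa_i}.
$$
Take expectations. The first term contributes at most $Ce^{-c/\delta(a_d)}$, and the first range of scales at most $Ch^{1/\kappa}$. The second range contributes at most $C\delta^{(36q-3)/12}h^{1/d}\le C\delta^{2q}h^{1/d}$. It remains to apply \eqref{mix}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}]
Put $D=d_k(F,F')/2\le1$ and $\delta=\delta(a)+\delta(b)\le2B^2$. We may assume that $D>0$. Let $g$ be an independent standard normal variable and $0<\lambda\le1$. If $|\varphi|\le1$, the first $k$ derivatives of $y\mapsto\E\varphi(y+\lambda g)$ are bounded by $C\lambda^{-k}$. Hence $\TV(F+\lambda g,F'+\lambda g)\le C\lambda^{-k}D$. Applying Theorem~\ref{T-shift} to $F$ and $F'$ conditionally on $g$, we obtain
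$$
\TV(F,F')\le C\bigl(\lambda^{-k}D+\lambda^{1/\kappa}+\delta^{2q}\lambda^{1/d_*}+e^{-c/\delta(a_d)}+e^{-c/\delta(b_{d'})}\bigr).
$$
Take $\lambda=\min\{D^{\kappa/(1+k\kappa)},(D\delta^{-2q})^{d_*/(1+kd_*)}\}$. The first three terms in the bracket then sum to at most
$$
2D^{1/(1+k\kappa)}+2\delta^{2qkd_*/(1+kd_*)}D^{1/(1+kd_*)}.
$$
Since $2kd_*\ge1+kd_*$, this proves \eqref{main}.
\end{proof}

\begin{remark}
We have $2|\E e^{itF}|\le\TV(F,F+\pi/t)$ and
\begin{equation}\label{ball}
\PP(y<F\le y+h)\le\TV(F,F+h).
\end{equation}
So Theorem~\ref{T-shift} also bounds Fourier transforms and small ball probabilities. Its leading exponent is $1/\kappa$, compared with $1/(dk_*)$ in \cite[Section 5]{KZ}.
\end{remark}

\section{Sharpness of the bounds}\label{s5}

Let $x_i$ be independent standard normal variables and let $H_j$ be the monic Hermite polynomials. Write each $x_i$ as a normalized sum of many independent standard normal variables. Then $H_j(x_i)$ is approximated in $L^2$ by a multiple of their $j$-th elementary symmetric polynomial. So every polynomial in the $x_i$ is an $L^2$ limit of polynomials \eqref{form} with $N=k_*=1$, the same chaos orders, and $\delta\to0$.

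The distance $\TV$ is lower semicontinuous and $d_k$ is continuous under such limits. Hence \eqref{main} for the approximants implies
\begin{equation}\label{limit}
\TV(F,F')\le Cd_k(F,F')^{1/(1+k\kappa)}
\end{equation}
for the limits, and it suffices to study this inequality.

\begin{theorem}\label{T-sharp}
Let $f$ be a Gaussian polynomial of degree $d\ge2$, and let $\nu>1$. Assume that $\PP(|f-y|\le h)\ge ch^{1/\nu}$ for some $y$ and all small $h$. For every $k$ there are $\xi,\xi'$ in the $d$-th chaos, independent of $f$, such that for no $\kappa\in[1,\nu)$ does \eqref{limit} hold uniformly for $F=f+h\xi$ and $F'=f+h\xi'$ as $h\to0$.
\end{theorem}

\begin{proof}
Fix an even $j>k$. Let $\alpha_i=i$ for $1\le i\le j$, and let $\alpha_i'$ be the real roots of $\prod_{i\le j}(x-i)+\varepsilon$ for a small $\varepsilon>0$. By Newton's identities, the power sums of these lists agree in orders less than $j$ and differ in order $j$. Put $\xi=\sum\alpha_iH_d(g_i)$ and $\xi'=\sum\alpha_i'H_d(g_i)$ with new independent standard normal variables $g_i$. The $j$-th cumulant of $H_d(g_i)$ is positive, since it counts connected diagrams. So $\xi$ and $\xi'$ have different laws and the same first $k$ moments.

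Let $\beta_0$ be the supremum of those $\beta\ge0$ for which $\TV(f,f+h)=O(h^\beta)$. By \eqref{ball}, $\beta_0\le1/\nu$. For such a $\beta$ and $\|\varphi^{(k)}\|_\infty\le1$, the $k$-th derivative of $t\mapsto\E\varphi(f+t)$ is $\beta$-H\"older, uniformly in $\varphi$. Taylor's formula gives $d_k(F,F')=O(h^{k+\beta})$. If \eqref{limit} holds, then $\TV(F,F')=O(h^{\beta'})$ with $\beta'=(k+\beta)/(1+k\kappa)\in(0,1)$.

Let $\varrho$ be the law of $f$. Choose a nonzero even Schwartz function $\psi$ whose Fourier transform is nonnegative and compactly supported in the set where the characteristic functions of $\xi$ and $\xi'$ differ. Then $\psi$ is the convolution of an integrable function with the difference of their laws. Hence $\|\varrho*\psi_t\|_{L^1}\le C\min(1,t^{\beta'})$, where $\psi_t=t^{-1}\psi(\cdot/t)$. Calder\'on's formula $\varrho=c\int_0^\infty\varrho*\psi_t*\psi_t\,dt/t$ now gives
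$$
\TV(f,f+h)\le C\int_0^\infty\min(1,t^{\beta'})\min(1,h/t)\,\frac{dt}t=O(h^{\beta'}).
$$
Therefore $\beta_0\ge(k+\beta_0)/(1+k\kappa)$, that is, $1/\kappa\le\beta_0\le1/\nu$.
\end{proof}

\begin{example}
Every polynomial $y+\ell^\mu g$ of degree $d$ with $\ell$ nonconstant and $\mu\ge2$ satisfies the assumption of Theorem~\ref{T-sharp} with $\nu=\mu$. So \eqref{main} with $\kappa<\mu$ fails in every $L^2$ neighborhood of each of these polynomials.

For $d\ge2$ and an integer $\kappa\in(d/2,d]$, take $f=x_0^\kappa x_1\cdots x_{d-\kappa}$. It is at a positive distance from the forms that have a linear factor of multiplicity $\kappa+1$, and adding variables does not decrease this distance. Hence all polynomials of degree $d$ near $f$ satisfy (I) with a common $\eta$. Here $\nu=\kappa$, so the exponent $1/(1+k\kappa)$ is optimal.
\end{example}

\begin{example}
For $d\ge4$, the polynomial $\operatorname{Re}(x_1+ix_2)^d$ belongs to the $d$-th chaos and has no repeated factor. Theorem~\ref{T-sharp} applies with $\nu=d/2$. So the threshold $d/2$ cannot be lowered in either (I) or (II), and the exponent $2/(2+kd)$ for homogeneous sums is optimal.
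\end{example}

\begin{example}
The second term of \eqref{main} cannot be omitted, even for homogeneous sums with all moments uniformly bounded. Let $d\ge4$, $\kappa=d/2$ and $k=1$. Write $x^d=\sum_jc_jH_{d-j}(x)$, where $c_0=1$ and $j$ is even. Let $U_1,\dots,U_d$ be independent of each other and of $x_0$. Each $U_i$ takes the values $\pm1/\varepsilon$ with probability $e^{-1/\varepsilon}$ each, and is standard normal otherwise. These variables are centered, and their moments and Doeblin parameters are uniform in small $\varepsilon$.

The variable $F=\sum_jc_j\varepsilon^jU_1\cdots U_jH_{d-j}(x_0)$ is a limit of homogeneous sums of order $d$ with $[a_d]\asymp1$ and $\delta\le C\varepsilon^4$. When all $U_i$ equal $1/\varepsilon$, we have $F=x_0^d$. By \eqref{ball}, the bound \eqref{main} without its second term, applied to $F$ and $F+h$, would give
$$
c\,e^{-d/\varepsilon}h^{1/d}\le Ch^{2/(2+d)}+Ce^{-c/\varepsilon^4}.
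$$
This is false for $h=e^{-1/\varepsilon^2}$ and small $\varepsilon$.
\end{example}

\end{document}
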